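\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\skft}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\handle}{\mathfrak{h}}
\newcommand{\Szabo}{Szab\'o}
\def\co{\colon\thinspace}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Mutation and the basepoint action]{Mutation and the basepoint action in Khovanov-Floer theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Saltz states that every conic, strong Khovanov-Floer theory over $\bF[X]/(X^2)$ is invariant under Conway mutation. We show that this cannot be proved at full strength, because it is false: an explicit theory satisfies all of the axioms and distinguishes two mutant links. We also give a short proof of the sharp replacement. A link invariant of this kind is mutation-invariant if and only if its basepoint action is free.
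\end{abstract}
\maketitle

\section{Introduction}

A \emph{Conway sphere} for a link in $S^3$ is a sphere which the link crosses in four points. Cutting out one of the two balls it bounds and gluing it back with a half-turn produces a \emph{mutant} of the link. Khovanov homology over $\bF=\mathbb{Z}/2\mathbb{Z}$ takes the same value on mutants. Proofs were given by Bloom \cite{Bloom} and Lambert-Cole \cite{LC}, and for component-preserving mutations by Wehrli \cite{Wehrli2} and Kotelskiy, Watson, and Zibrowius \cite{KWZ1,KWZ2}.

Saltz's conic, strong Khovanov-Floer theories \cite{Saltz1} axiomatize link homologies which are built from a cube of resolutions. Write $R=\bF[X]/(X^2)$. Theorem 1.1 of \cite{Saltz2} asserts that $H(\skft(D))\cong H(\skft(D'))$ for every such theory $\skft$ over $R$ and all mutants $D$ and $D'$. This note began as an attempt to simplify the proof. We do not prove that statement, because it has a counterexample. Let $U$ be the unknot.

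\begin{Thm}\label{thm:counter}
There is a conic, strong Khovanov-Floer theory $\cC$ over $R$, whose homology is a link invariant, such that for a trefoil $T$
\[
\dim H(\cC(T\sqcup T))=16,\qquad \dim H(\cC(U\sqcup (T\#T)))\geq 20 .
\]
These two links are mutants.
\end{Thm}

Exactly one hypothesis is missing. A basepoint on a diagram makes its homology into an $R$-module, and this module must be free.

\begin{Thm}\label{thm:main}
Let $\skft$ be a conic, strong Khovanov-Floer theory over $R$ whose homology $\bH$ is a link invariant. The following are equivalent.
\begin{enumerate}
\item[(a)] $\bH(D)\cong\bH(D')$ whenever $D$ and $D'$ are mutants.
\item[(b)] $2\dim\bH(A\#B)=\dim\bH(A)\dim\bH(B)$ for every connected sum.
\item[(c)] $\bH(D)$ is a free $R$-module for every diagram $D$ and every basepoint.
\end{enumerate}
\end{Thm}

According to \cite{Saltz1}, link invariance is automatic. We list it as a hypothesis so that nothing below depends on that paper's results.

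The proof of Theorem \ref{thm:main} is a rank count, and it can be read directly after Section \ref{sec:skft}. It uses no formal bracket, reduced theory, or spectral sequence. Its last step is Lambert-Cole's commutative square \cite{LC}, which we reproduce in place of citing his theorem on extended theories. The pair of links in Theorem \ref{thm:counter} is the one with which Wehrli showed that rational Khovanov homology detects mutation \cite{Wehrli1}.

The work closest to Theorem \ref{thm:counter} is Nahm's spectral sequence from Khovanov homology over $\bF$ to unoriented link Floer homology \cite{Nahm}. Its unreduced version has a nonzero differential for the trefoil, and that is the behavior we imitate. We do not know whether Nahm's theory satisfies all of Saltz's axioms, so we build an elementary one for which they can be checked by hand. The construction adapts the matrix factorizations of Khovanov and Rozansky \cite{KR}, totalized over an unoriented cube as in Ballinger's work \cite{Ballinger}. The module at a crossing is a variant of a Soergel bimodule. For the use of spin structures in Landau-Ginzburg models, see \cite{CS}. Related algebraic complexes over $\mathbb{Q}$ are due to Dowlin \cite{Dowlin} and Alishahi and Dowlin \cite{AD}. None of the results in this paragraph is used in our proofs.

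\subsection{The formal bracket and \Szabo\ homology}

The step of \cite{Saltz2} which fails is in the proof of Proposition 3.6. There an endomorphism $N$ of Bar-Natan's formal bracket \cite{BN} is constructed, and $\skft$ is applied to it to obtain an analogue $\nu$ of Shumakovitch's map \cite{Shum}. Neck-cutting would then give $\nu X+X\nu=\Id$ on homology, which forces freeness. By Proposition \ref{prop:trefoil} no such map exists on $H(\cC(T))$. The difficulty is that $N$ is not induced by a cobordism of diagrams. It is assembled over the cube from squares which commute exactly, whereas the axioms only make them commute up to unspecified homotopies. So the factorization through the bracket in \cite{Saltz1} does not in general extend to $N$.

Whenever $\nu$ does exist, as for Khovanov homology, Theorem \ref{thm:main} gives mutation-invariance at once. Our example says nothing against the mutation-invariance of \Szabo\ homology or singular instanton homology. Theorem \ref{thm:main} reduces each to (c), which needs an argument particular to the theory, and we do not supply one. We also do not decide whether the axioms imply invariance under component-preserving mutation.

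\section{Strong Khovanov-Floer theories}\label{sec:skft}

We restate the definitions of \cite{Saltz2}, keeping the numbering of the axioms.

\begin{Def}\label{def:skft}
A \emph{strong Khovanov-Floer theory} gives a filtered complex over $\bF$ for each link diagram $D$ and each choice of auxiliary data, subject to these conditions.
\begin{enumerate}
\item The complexes for different data form a transitive system of filtered homotopy equivalences. The resulting object is called $\skft(D)$.
\item $H(\skft(U))\cong\Kh(U)$ for a crossingless circle $U$.
\item $\skft(D\sqcup D')\simeq\skft(D)\otimes\skft(D')$.
\item Diagrammatic zero-, one-, and two-handle attachments induce maps of transitive systems, well-defined up to homotopy.
\item These maps make $\skft(U)$ a Frobenius algebra. The theory is said to be \emph{over} this algebra.
\item Planar isotopies induce filtered homotopy equivalences.
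\item Under (3), a disjoint union of cobordisms induces the tensor product of their maps.
\item Up to filtered homotopy, handle maps with disjoint supports commute, and a canceling pair of handles induces the identity.
\end{enumerate}
The theory is \emph{conic} if $\skft(D)\simeq\cone(\handle\co\skft(D_0)\to\skft(D_1))$ for each crossing, where $D_0$ and $D_1$ are its resolutions and $\handle$ is the one-handle map.
\end{Def}

As usual, we understand that (3) is associative for diagrams placed side by side, and that planar isotopies are compatible with (3) and (4). Both hold in our example. We give $R$ Khovanov's Frobenius structure,\footnote{The only other one has $\Delta(1)=(X\otimes1+1\otimes X)((1+X)\otimes 1)$. It changes the map in Lemma \ref{lem:neck} by an invertible factor, which affects nothing.} so $\Delta(1)=X\otimes1+1\otimes X$.

Write $\bH(D)=H(\skft(D))$ and $|D|=\dim\bH(D)$. In a conic theory $|D|$ is finite, and
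\begin{equation}\label{eq:cone}
|D|=|D_0|+|D_1|-2\rk\handle_* .
\end{equation}

A \emph{basepoint} will be a point $p$ on an edge of $D$ which borders the unbounded face. Place a circle next to $p$, let $m\co\bH(D)\otimes R\to\bH(D)$ be the map which merges it into $D$ at $p$, and set $X_pa=m(a\otimes X)$. By (8), $X_p^2a=m(a\otimes X^2)=0$, and $X_p$ commutes with handle maps away from $p$. This is the \emph{basepoint action} of $R$. Put
\[
r(D,p)=\dim(\ker X_p/\im X_p).
\]
The module $\bH(D)$ is free exactly when $r(D,p)=0$.

\section{A theory from square roots}\label{sec:construction}

\subsection{The complex}

Color the faces of $D$ in checkerboard fashion with the unbounded face white, and orient each edge so that black is on its left. Resolutions and handle attachments respect these orientations. A \emph{label} at a point of an edge is one of the two complex square roots of the unit tangent vector. An arc with labeled ends has \emph{parity} $0$ if continuation along the arc carries one label to the other, and parity $1$ otherwise. We need two facts.
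\begin{itemize}
\item Continuation around an embedded circle negates a label, because the tangent turns through $\pm2\pi$.
\item Label the four ends of a crossing. The sum of the parities of the two arcs is different in the two resolutions, because their total turnings differ by $2\pi$.
\end{itemize}

The auxiliary data is a \emph{marking}: a totally ordered finite set of non-double points which meets every edge and every crossingless circle. The marks cut $D$ into \emph{pieces}, each an arc or a crossing with four legs. To each piece we assign a vector space with commuting operators $Y_e$, one for each end $e$.

For an arc, take the direct sum, over the labelings of its ends, of the polynomials in $\bF[y]$ whose exponents all have the parity of the labeled arc. The operator $Y_e$ multiplies by $y$ and negates the label at $e$.

For a crossing, let $N_i$ be the tensor product of the spaces of the two arcs in the $i$-resolution. An element of $N_i$ consists of a polynomial $f(y,z)$ for each labeling of the four ends. Assign to the crossing
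\[
M=\{(f_0,f_1)\in N_0\oplus N_1 : f_1(y,y)=y\,f_0(y,y)\text{ for each labeling}\}.
\]
Let $\pi_i\co M\to N_i$ be the projections, and let $j(f)=(0,(y^2+z^2)f)$. These maps commute with every $Y_e$, and
\begin{equation}\label{eq:ses}
0\longrightarrow N_1\xrightarrow{\ j\ }M\xrightarrow{\ \pi_0\ }N_0\longrightarrow0
\end{equation}
is exact. Indeed, for a fixed labeling $N_1$ is $y^az^b\,\bF[y^2,z^2]$ with $a,b\in\{0,1\}$. Restriction to $y=z$ has kernel $(y^2+z^2)N_1$, and its image contains every positive power of $y$ of parity $a+b$. By the second fact above, $yf_0(y,y)$ is a sum of such powers.

Let $\cC(D)$ be the tensor product over $\bF$ of the spaces of all the pieces. At a mark $p$ there are two ends: the head $p^-$ of the arriving piece and the tail $p^+$ of the departing one. Call $p$ \emph{matched} in a labeling if their labels agree. The operator $Y_{p^-}+Y_{p^+}$ changes whether $p$ is matched. Write
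\[
Y_{p^-}+Y_{p^+}=\partial_p+\eta_p,
\]
where $\partial_p$ goes from unmatched to matched and $\eta_p$ goes the other way. Set $x_e=Y_e^2$ and $\delta_p=x_{p^-}+x_{p^+}$. Then
\[
\partial_p^2=\eta_p^2=0,\qquad \partial_p\eta_p+\eta_p\partial_p=\delta_p .
\]
Operators at different marks commute, and the $x_e$ commute with all of them.

\begin{Def}
The differential on $\cC(D)$ is $d=\partial+d'$, where
\[
\partial=\sum_p\partial_p,\qquad d'=\sum_pc_p\eta_p,\qquad c_p=x_{p^-}+\sum_{q<p}\delta_q .
\]
\end{Def}

\begin{Lem}\label{lem:square}
The sum of the $\delta_p$ over any connected component of the diagram is zero, and $d^2=0$.
\end{Lem}

\begin{proof}
The $\pi_i$ embed $\cC(D)$ in the sum of the spaces of its complete resolutions, so assume that $D$ is crossingless. Each arc has one head and one tail. Hence, on each component, the list $x^+=(x_{p^+})$ is a permutation of the list $x^-=(x_{p^-})$. This gives the first claim. For the elementary symmetric polynomials $\sigma_i$, expanding $x^+=x^-+\delta$ gives
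\[
\sigma_2(x^+)=\sigma_2(x^-)+\sigma_1(\delta)\sigma_1(x^-)+\sum_pc_p\delta_p .
\]
Therefore $d^2=\sum_pc_p\delta_p=0$.
\end{proof}

Grade the space of an arc by polynomial degree, and grade $M$ by $\deg f_0=\deg f_1-1$. Thus $j$ and $\pi_1$ each raise degree by one. On $\cC(D)$ let
\[
k=\#\{\text{unmatched marks}\},\qquad w=\deg+\,k,\qquad g=\deg-\,k .
\]
The map $\partial$ changes $(k,w)$ by $(-1,0)$ and $d'$ changes it by $(1,4)$, so they are commuting differentials. The total differential raises $g$ by $2$.

The subspaces $j(N_1)\subset M$ filter $\cC(D)$, with associated graded complex $\bigoplus_I\cC(D_I)$, the sum over the complete resolutions. This \emph{cube filtration} is the filtration of our theory.

\subsection{Markings and circles}

\begin{Lem}\label{lem:marks}
$\cC$ satisfies axioms (1), (3), and (6).
\end{Lem}

\begin{proof}
Exchanging consecutive marks $p$ and $q$ in the order changes $d$ by $\delta_p\eta_q+\delta_q\eta_p$. So does conjugation by $1+\eta_p\eta_q$. These maps are commuting involutions. Two orders are therefore canonically related by the product of $1+\eta_p\eta_q$ over the pairs on which they disagree.

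Suppose that deleting $p$ leaves a marking. Then $p$ separates an arc from a different piece, whose end at $p$ we call $e$. Define $\mu_p$ to be zero when $p$ is unmatched. When $p$ is matched, let it glue the pieces by $f\otimes y^n\mapsto Y_e^nf$, continuing the label at $e$ along the arc. This map commutes with the operators at the remaining ends, and $\mu_p\partial_p=\mu_p\eta_p=\mu_p\delta_p=0$. So it commutes with both $\partial$ and $d'$.

On unmatched elements, $\partial_p(f\otimes y^n)=f\otimes y^{n+1}+Y_ef\otimes y^n$. Thus $\partial_p$ maps them injectively onto a complement, in the matched part, of the elements with $n=0$. On those elements $\mu_p$ is bijective. So $\mu_p$ is onto and its kernel is acyclic for $\partial_p$. Filtering by the number of other unmatched marks, the kernel is acyclic for $\partial$. Filtering by $w$, which takes finitely many values for each $g$, it is acyclic for $d$. The same holds for each $D_I$. Over a field, a map of finitely filtered complexes which is a quasi-isomorphism on the associated graded complexes is a filtered homotopy equivalence.

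Deletions commute with each other and with reorderings, and any two markings have a common refinement up to order. This proves (1). A planar isotopy carries marks and labels along and gives an isomorphism of complexes, which proves (6).

If the marks of $D$ precede those of $D'$, then $\cC(D\sqcup D')=\cC(D)\otimes\cC(D')$ by Lemma \ref{lem:square}. When the diagrams are nested, some of their components may have their orientations reversed. In each diagram, list the marks of those components consecutively. Then reverse their order and multiply their labels by $\sqrt{-1}$. The differential is unchanged, because $x_{p^+}+\sum_{q>p}\delta_q=c_p$. This proves (3).
\end{proof}

Let $U$ be a circle with one mark. Then $\cC(U)$ has a basis $y^n_s$, where $n\ge0$ and $s$ is the label at the tail. The mark is matched exactly when $n$ is odd. With $\bar y^n=y^n_s+y^n_{-s}$, the differential is
\[
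\partial y_s^{2n}=\bar y^{2n+1},\qquad d'y_s^{2n+1}=\bar y^{2n+4}.
\]
So $H(\cC(U))=\bF[x]/(x^2)$, where $1=[\bar y^0]$ has $g=-1$ and $x=[\bar y^2]$ has $g=1$. This is axiom (2).

We will also use $H^\partial(D)=H(\cC(D),\partial)$, on which $d'$ acts. For a circle it is a free $\bF[x]$-module on $1=[\bar y^0]$ and $\xi=[y^1_s]$. Thus for a crossingless diagram with $n$ circles and any marking,
\begin{equation}\label{eq:circles}
H^\partial=\bF[x_1,\dots,x_n]\otimes\Lambda(\xi_1,\dots,\xi_n),\qquad d'=\sum_ix_i^2\frac{\partial}{\partial\xi_i}.
\end{equation}
Each $x_e$ acts as the variable of its circle. A monomial of degree $a$ in the $x_i$ and $b$ in the $\xi_i$ has $k=n-b$ and $w=n+2a$.

\subsection{Handle attachments}

A zero-handle acts by $v\mapsto v\otimes\bar y^0$. A two-handle acts by $\Id\otimes\epsilon$, where $\epsilon$ is the coefficient of $y^2_s$ for a fixed $s$. Up to homotopy, $\bar y^0$ and $\epsilon$ are the only nonzero cycle and cocycle of their degrees.

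Here the mark $p$ of the circle comes last, but that does not matter. Moving it past a union of components is the map $1+\eta_p\sum_q\eta_q$. The sum is a chain map by Lemma \ref{lem:square}, and $\eta_p$ is null-homotopic on $\cC(U)$ because it vanishes on homology.

Let $D'$ be obtained from $D$ by a one-handle along an arc $\gamma$. Choose a marking which avoids the support and puts the feet of $\gamma$ on different arc pieces. Let $D_\gamma$ be the diagram with a new crossing on $\gamma$ whose zero- and one-resolutions are $D$ and $D'$. Then \eqref{eq:ses} gives an exact sequence of complexes
\begin{equation}\label{eq:skein}
0\longrightarrow\cC(D')\xrightarrow{\ j\ }\cC(D_\gamma)\xrightarrow{\ \pi_0\ }\cC(D)\longrightarrow0 .
\end{equation}
Choose a linear section $\tau\co N_0\to M$ preserving labels and degrees, and define $\handle\co\cC(D)\to\cC(D')$ by
\[
j\handle=d\tau+\tau d .
\]
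This is a filtered chain map, and changing $\tau$ changes it by a filtered homotopy. The sequence \eqref{eq:skein} commutes with all the maps in Lemma \ref{lem:marks}, so (4) and (7) hold. By construction $\cC(D_\gamma)$ is the cone of $\handle$, so $\cC$ is conic.

For two disjoint arcs, insert both crossings. The component of $d^2=0$ from the $00$-resolution to the $11$-resolution says that the two handle maps commute up to filtered homotopy. Zero- and two-handles commute with disjoint handles because they act on separate tensor factors. It remains to check cancellation.

\begin{Lem}\label{lem:cancel}
A zero-handle followed by a canceling one-handle induces the identity up to filtered homotopy. So does a one-handle followed by a canceling two-handle.
\end{Lem}

\begin{proof}
One resolution of the new crossing is an arc of $D$, with variable $y$, together with a circle, with variable $z$ and a single mark $p$ which is last in the order. The other resolution consists of an arc arriving at $p$, with variable $y$, and an arc leaving $p$, with variable $z$. The map $\mu_p$ identifies the latter diagram with $D$.

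In the first case the circle belongs to $N_0$. Fix the labels at the two outer ends. The element $y^n\otimes\bar z^0$ has two terms, one for each unmatched labeling at $p$. Choose $\tau$ to lift them with $f_1=y^{n+1}$ and $f_1=y^nz$, as their parities allow. Apply $\partial_p$ to the sum of these lifts. Its $f_0$-part vanishes. Its $f_1$-part is $y^{n+2}+y^nz^2$ in one matched labeling and $2y^{n+1}z=0$ in the other. So the result is $j(y^n)$. All the other terms of $d\tau+\tau d$ leave $p$ unmatched, and are killed by $\mu_p$. Therefore
\begin{equation}\label{eq:unit}
\mu_p\handle(v\otimes\bar z^0)=v .
\end{equation}

In the second case the circle belongs to $N_1$. Define $E\co\cC(D_\gamma)\to\cC(D)$ as follows. Given $(f_0,f_1)$, take the part of $f_1$ with label $s$ at $p^+$, divide it with remainder by $z^2+y^2$ as a polynomial in $z$, and take the coefficient of $z^2$ in the quotient. Then $Ej=\Id\otimes\epsilon$. The map $E$ commutes with the operators at all marks other than $p$, and it vanishes when $p$ is matched, since $f_1$ is then odd in $z$. Also $c_p=x_{p^+}$ by Lemma \ref{lem:square}. Hence
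\[
dE+Ed=E\,x_{p^+}\eta_p .
\]
For matched $p$, the right side takes a monomial $y^az^{2b+1}$ of $f_1$ to the coefficient of $z^2$ in the quotient of $y^az^{2b+4}$ by $z^2+y^2$. That coefficient is $y^{a+2b}$. So it takes $(f_0,f_1)$ to $f_1(y,y)/y=f_0(y,y)$. In other words $dE+Ed=\mu_p\pi_0$, and
\[
d(E\tau)+(E\tau)d=\mu_p+(\Id\otimes\epsilon)\handle.\qedhere
\]
\end{proof}

These computations apply to any crossingless circle, whether or not it bounds an empty disk. The proof of \eqref{eq:unit} also applies with $\partial$ in place of $d$.

\begin{Prop}\label{prop:theory}
$\cC$ is a conic, strong Khovanov-Floer theory over $R$. The cube filtration gives a spectral sequence with $E_2=\Kh(D)$, and $H(\cC(D))$ is a link invariant.
\end{Prop}

\begin{proof}
Only axiom (5) remains. On homology, one-handle maps commute with the $x_e$. A merge of circles takes $1\otimes1$ to $1$ by \eqref{eq:unit}, so it is the multiplication of $R$. The image of a split is killed by $x_1+x_2$, and $\Id\otimes\epsilon$ is a left inverse to the split. So it takes $1$ to $x_1+x_2$ and is the comultiplication of $R$. This proves (5), and shows that $E_1$ is the Khovanov complex.

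For invariance we use the main theorem of Baldwin, Hedden, and Lobb \cite{BHL}. Suppose that diagrams are assigned filtered complexes with $E_2=\Kh$; that planar isotopies, one-handles, and disjoint unions give filtered maps inducing the standard maps on $E_2$; and that $E_2=E_\infty$ for every diagram of an unlink. Then each page from $E_2$ on is a link invariant. Our maps are the standard ones already on $E_1$. The last condition holds because the Khovanov homology of an unlink lies in one homological degree.
\end{proof}

By \eqref{eq:unit}, the basepoint action on $H(\cC(D))$ is induced by $x_e$ for any end $e$ on the edge containing the basepoint.

\section{The basepoint action on the trefoil}\label{sec:trefoil}

We will find a differential for the trefoil by adding up contributions from three Hopf links. For a complete resolution $D_I$, write $\pi_I\co\cC(D)\to\cC(D_I)$ for the tensor product of the projections. It commutes with $\partial$ and with $d'$.

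\begin{Lem}\label{lem:hopf}
Let $Q$ be a two-crossing diagram of the Hopf link. Let $x_1,x_2$ be the variables of the circles of $Q_{00}$, and $u,v$ those of $Q_{11}$. There is a $\partial$-cycle $\zeta\in\cC(Q)$ with $(k,w)=(1,2)$ such that
\[
[\pi_{00}\zeta]=\xi_1+\xi_2,\qquad[\pi_{11}\zeta]=\alpha\xi_u+\beta\xi_v,
\]
where $\alpha$ and $\beta$ are linear forms in $u,v$ and $\alpha(1,1)=1$.
\end{Lem}

\begin{proof}
Let $m$ be the connecting map from $H^\partial(Q_{00})$ to $H^\partial(Q_{10})$ or $H^\partial(Q_{01})$. It commutes with $d'$ and the $x_e$, so
\[
d'm(\xi_1+\xi_2)=m(x_1^2+x_2^2)=0.
\]
The class $m(\xi_1+\xi_2)$ has $k=0$, so it lies in $\bF[x]\xi$, where $d'$ is injective. Hence it vanishes. The remaining obstruction to lifting $\xi_1+\xi_2$ lies in the part of $H^\partial(Q_{11})$ with $w=0$, which is zero by \eqref{eq:circles}. So a lift $\zeta$ exists. Since $\pi_{11}\zeta$ has $(k,w)=(1,4)$, its class has the stated form for some linear forms $\alpha$ and $\beta$.

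Fix a mark $q$ on the circle $v$ and an unmatched labeling at $q$. On $\cC(Q_{00})$ and $\cC(Q_{11})$, let $\lambda$ add up the coefficients of the monomials which have this labeling at $q$ and are matched at all other marks. Then $\lambda\partial=0$, because for $p\neq q$ the two terms produced by $\partial_p$ count equally. Also $\lambda x_e=\lambda$, and $\lambda\mu_p=\lambda$ for $p\ne q$. So we may evaluate $\lambda$ on $H^\partial$ using one mark per circle. We find that $\lambda(\xi_i)$ is $0$ if $q$ lies on the circle $i$, and $1$ if it lies on the other circle.

Finally, $f_0(1,1)=f_1(1,1)$ in each labeling for every element of $M$. Thus $\lambda\pi_{11}=\lambda\pi_{00}$, and $\alpha(1,1)=\lambda(\xi_1+\xi_2)=1$.
\end{proof}

Let $T$ be a three-crossing trefoil diagram for which $T_{000}$ has three circles, each pair joined by one crossing. The resolutions in cube degrees $1$, $2$, $3$ have two, one, and two circles. Call the variables of $T_{111}$ $u$ and $v$; each crossing joins these two circles. Let $J\co\cC(T_{111})\to\cC(T)$ be the inclusion given by $j$ at all three crossings.

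\begin{Lem}\label{lem:killed}
On $d$-homology, $J_*(u)=J_*(v)=0$.
\end{Lem}

\begin{proof}
The one-resolution of the $i$th crossing is a Hopf diagram. Let $\zeta_i\in\cC(T)$ be the image under $j$ of its cycle from Lemma \ref{lem:hopf}, with linear forms $\alpha_i,\beta_i$. Then
\[
\rho=d'(\zeta_1+\zeta_2+\zeta_3)
\]
is a $\partial$-cycle with $(k,w)=(2,7)$, lying in cube filtration at least one. Its class at each vertex of cube degree one is the sum of the squares of the two variables there.

By \eqref{eq:unit}, the connecting map from $H^\partial(T_{000})$ to such a vertex acts on polynomials by identifying two variables. Consider
\[
\phi=x_1^2+x_2^2+x_3^2+x_1x_2+x_1x_3+x_2x_3 .
\]
Setting $x_1=x_2$ turns $\phi$ into $x_1^2+x_3^2$, and similarly for the other pairs. So after adding a $\partial$-boundary, $\rho$ lies in filtration at least two. A single circle has no $H^\partial$ with $k=2$, so it can be pushed into filtration three. That is,
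\[
\rho=\partial b+J\theta,
\]
where $b$ has $k=3$ and $\theta\in\cC(T_{111})$ is a $\partial$-cycle with $(k,w)=(2,4)$. By \eqref{eq:circles}, the class of $\theta$ is a linear form $\ell(u,v)$.

Apply $\pi_{111}$. At each crossing $\pi_1j$ acts on $H^\partial(T_{111})$ as $u+v$, so
\[
(u+v)\sum_i(\alpha_iu^2+\beta_iv^2)=(u+v)^3\ell=(u+v)(\ell u^2+\ell v^2).
\]
Cancel $u+v$ and compare the coefficients of $u^3$ and $u^2v$. This gives $\ell=\alpha_1+\alpha_2+\alpha_3$. Hence $\ell(1,1)=1$, and $\ell$ is $u$ or $v$.

To pass to $d$-homology we use the following observation. If $H^\partial(D)$ vanishes for $k>n$, then a $d$-cycle whose terms have $k>n$ is the $d$-boundary of a chain whose terms have $k>n+1$. Indeed, its term of lowest $k$ is a $\partial$-cycle, hence of the form $\partial c$; add $dc$ and repeat. The process stops because $k$ is bounded.

Apply this in $T_{111}$, with $n=2$, to the cycle $d\theta=d'\theta$. We obtain a $d$-cycle $\theta+\theta'$ in which the terms of $\theta'$ have $k\geq4$. It represents $\ell$, as one sees by deleting all but one mark from each circle. Now
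\[
J(\theta+\theta')+d(\zeta_1+\zeta_2+\zeta_3+b)=J\theta'+d'b
\]
is a $d$-cycle whose terms have $k\geq4$. No resolution of $T$ has more than three circles, so the observation applies to $T$ with $n=3$. Thus $J_*(\ell)=0$. Also $J_*(u+v)=0$, since $u+v$ is in the image of a split along an edge of the cube.
\end{proof}

\begin{Prop}\label{prop:trefoil}
$H(\cC(T))$ has dimension $4$, and it is not a free $R$-module for any basepoint.
\end{Prop}

\begin{proof}
The Khovanov homology of $T$ over $\bF$ is two-dimensional in each of the cube degrees $0$, $1$, and $3$, and is zero otherwise. A Khovanov generator with $n$ circles and $a$ factors of $x$ in cube degree $h$ has $g=2a-n+h$. So each of the three groups has one generator with $g=1$ and one with $g=3$. In cube degree $3$ these are $1$ and $u=v$.

A higher differential raises $g$ by $2$ and the cube degree by at least $2$, so it can only hit $u$. By Lemma \ref{lem:killed}, $u$ is hit. This leaves dimension $4$. The class $J_*(1)$ is nonzero, and it is not a multiple of $X$ because it has the lowest value of $g$. But $XJ_*(1)$ is $J_*(u)$ or $J_*(v)$, which is zero.
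\end{proof}

\section{Connected sums and mutation}\label{sec:mutation}

Now let $\skft$ be any conic, strong Khovanov-Floer theory over $R$. Place diagrams $A$ and $B$ side by side, and join basepoints $p\in A$ and $q\in B$ by an arc $\gamma$. The one-handles along $\gamma$ and along its dual arc give maps
\[
\bH(A)\otimes\bH(B)\xrightarrow{\ m\ }\bH(A\#B)\xrightarrow{\ \Delta\ }\bH(A)\otimes\bH(B).
\]
The next lemma is Bar-Natan's neck-cutting relation \cite{BN}, read off from the axioms.

\begin{Lem}\label{lem:neck}
$\Delta m=X_p+X_q$. Consequently
\begin{equation}\label{eq:neck}
2\rk(\Delta m)=|A||B|-r(A,p)\,r(B,q).
\end{equation}
\end{Lem}

\begin{proof}
Put a circle between $A$ and $B$. Take three disjoint arcs: one from the circle to $p$, one from the circle to $q$, and a chord separating their feet. Apply the three handle maps to $a\otimes1\otimes b$. With the chord last, the result is $\Delta m(a\otimes b)$. With the chord first, it is $X_pa\otimes b+a\otimes X_qb$. These agree by axiom (8).

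The operator $X_p+X_q$ is the differential on the tensor product of the complexes $(\bH(A),X_p)$ and $(\bH(B),X_q)$. Its homology has dimension $r(A,p)r(B,q)$, which gives its rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $n=|A||B|$.

(a)$\Rightarrow$(b). In $U\sqcup(A\#B)$, enclose the summand $A$ and an arc of $U$ in a disk, and turn the disk through $180^\circ$. The result is $A\sqcup B$, up to planar isotopy. So $2|A\#B|=n$.

(b)$\Rightarrow$(c). There are two ways to put a crossing on $\gamma$, giving the cones of $m$ and $\Delta$. Each diagram is a connected sum of $A$ with a kinked copy of $B$, so each has dimension $n/2$. By \eqref{eq:cone}, $m$ and $\Delta$ both have rank $n/2$. So $m$ is onto and $\Delta m$ has rank $n/2$. Take $B$ to be a rotated copy of $A$. Then \eqref{eq:neck} gives $r(A,p)=0$.

(c)$\Rightarrow$(a). We first show that $|A\#B|=n/2$, by induction on the number of crossings of $B$. By \eqref{eq:neck}, $\Delta m$ has rank $n/2$. So whenever the claim holds, $m$ is onto and $\Delta$ is injective. Then $\ker m=\ker(X_p+X_q)=\im(X_p+X_q)$, and $m$ induces an isomorphism
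\[
\bH(A)\otimes_R\bH(B)\cong\bH(A\#B).
\]
For crossingless $B$ the claim follows from axioms (2), (3), and (6). Otherwise, resolve a crossing of $B$. The isomorphisms for $B_0$ and $B_1$ commute with the handle maps. As $\bH(A)$ is free, they identify $\bH(A\#B_0)\to\bH(A\#B_1)$ with the sum of $|A|/2$ copies of $\bH(B_0)\to\bH(B_1)$. The claim follows from \eqref{eq:cone}.

We finish as Lambert-Cole does. Let $L$ and $L'$ differ by one mutation. After a Reidemeister II move and a flype, they have the following standard form \cite[Section 2.3]{LC}. There are side-by-side diagrams $A$ and $B$, the closures of the two tangles, joined by disjoint arcs $\gamma_1$ and $\gamma_2$. Write $D_1$, $D_2$, and $D_{12}$ for the results of attaching handles along $\gamma_1$, along $\gamma_2$, and along both. Then $L$ has a crossing with zero-resolution $D_1$ and one-resolution $D_{12}$, while $L'$ has one with zero-resolution $D_2$ and one-resolution $D_{12}$. By axiom (8) the square
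\[
\begin{array}{ccc}
\bH(A\sqcup B)&\longrightarrow&\bH(D_1)\\
\big\downarrow&&\big\downarrow\\
\bH(D_2)&\longrightarrow&\bH(D_{12})
\end{array}
\]
commutes. Both $D_1$ and $D_2$ are connected sums of $A$ and $B$. So $|D_1|=|D_2|$, and the two maps out of $\bH(A\sqcup B)$ are onto. The two maps into $\bH(D_{12})$ therefore have the same image, and $|L|=|L'|$ by \eqref{eq:cone}.
\end{proof}

Proposition \ref{prop:trefoil} and the implication (a)$\Rightarrow$(c) already show that $\cC$ is not mutation-invariant. The same rank count gives the explicit pair.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $\skft=\cC$, which is allowed by Proposition \ref{prop:theory}, and take $A=B=T$. By Proposition \ref{prop:trefoil}, $|T|=4$, so $|T\sqcup T|=16$. Moreover $r(T,p)$ is nonzero and even, so \eqref{eq:neck} gives $\rk(\Delta m)\leq6$.

The trefoil is invertible, so both diagrams with a crossing on $\gamma$ represent $T\#T$. By \eqref{eq:cone}, $m$ and $\Delta$ both have rank $8$. Hence
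\[
6\geq\rk(\Delta m)\geq\rk m+\rk\Delta-|T\#T|=16-|T\#T| .
\]
Therefore $|U\sqcup(T\#T)|=2|T\#T|\geq20$. We saw in the proof of (a)$\Rightarrow$(b) that this link is a mutant of $T\sqcup T$.
\end{proof}

\end{document}
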